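# Natural quotients and the limits of positivity: from the rational Shuffle theorem at $t=1/q$ to factorial ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every coprime pair $(m,n)$ and every $k\ge 1$ we construct an explicit quotient of the polynomial ring in $kn$ variables whose Frobenius characteristic, after a sign twist, is
$$
\frac{[k]_q}{[km]_q}\,e_{kn}\big[X[km]_q\big]. \tag{A.1}
$$
This answers a question of Garsia, Leven, Wallach and Xin. We then settle two conjectures on the general problem behind their question: when is a polynomial quotient of $q$-integers positive? We prove the Gatzweiler–Krattenthaler conjecture on quotients of $q$-binomial coefficients. We disprove the Warnaar–Zudilin conjecture on ratios of $q$-factorials, by showing that it would leave the Riemann zeta function without zeros in the critical strip. We also prove that the latter conjecture does hold for Chebyshev's ratio.

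## Introduction

We write $[s]_q=1+q+\cdots+q^{s-1}$ and $[s]_q!=[1]_q\cdots[s]_q$, and we use plethystic notation. Fix a coprime pair $(m,n)$ of positive integers and an integer $k\ge1$, and set
$$
M=km,\qquad N=kn .
$$
Garsia, Leven, Wallach and Xin [8] proved that at $t=1/q$ the symmetric function $Q_{M,N}(-1)^N$ of the rational Shuffle theory [1] is, up to a power of $q$,
$$
\frac{[k]_q}{[M]_q}\,e_N\big[X[M]_q\big]. \tag{I.1}
$$
Their Parking Function expansion of I.1 became unconditional with Mellit's theorem [12]. The coefficient of the Schur function $s_{1^N}$ in I.1 is
$$
[k]_q\,\frac{[M+N-1]_q!}{[M]_q!\,[N]_q!}, \tag{I.2}
$$
which for $k=1$ is the rational $q$-Catalan number.

Counting roots of unity shows that these expressions are polynomials, but says nothing about signs. For example, $[6]_q/([2]_q[3]_q)=1-q+q^2$. In [8] the positivity of I.1 is deduced from unimodality, by a device that also appears in [14]. For $k=1$ there is a better explanation. By work of Haiman [11], Kraft and Dunkl [6], the function I.1 is then the character of a quotient of a polynomial ring. Remark 2.1 of [8] asks for an equally natural quotient for every $k$, and our first result supplies one.

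Let $c$ be a complex parameter and put $A(z)=\prod_{j=1}^N(1-x_jz)$. Define
$$
f_i=\frac{A(z)^c}{1-x_iz}\,\bigg|_{z^M}\quad(1\le i\le N),
\qquad\quad
g=A(z)^{1/n}\,\Big|_{z^k}. \tag{I.3}
$$
The $f_i$ are homogeneous of degree $M$ and are permuted by $S_N$. The polynomial $g$ is symmetric and homogeneous of degree $k$.

**Theorem I.1**

*For all but finitely many $c$, the polynomials $f_1-f_2,\ldots,f_{N-1}-f_N,\,g$ form a regular sequence. The quotient of $\mathbb C[x_1,\ldots,x_N]$ by this sequence has graded Frobenius characteristic*
$$
\frac{[k]_q}{[M]_q}\,h_N\big[X[M]_q\big]. \tag{I.4}
$$
*Its twist by the sign character therefore has Frobenius characteristic I.1.*

How far does this explanation of positivity extend? By a *complete intersection* we mean a ring $\mathbb C[y_1,\ldots,y_h]/(F_1,\ldots,F_h)$ in which $y_i$ has degree $s_i>0$, $F_i$ is homogeneous of degree $u_i>0$, and the origin is the only common zero of the $F_i$. It is standard that the $F_i$ then form a regular sequence. The Koszul complex resolves the quotient, so its Hilbert series is
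$$
\prod_{i=1}^h\frac{[u_i]_q}{[s_i]_q}. \tag{I.5}
$$

Gatzweiler and Krattenthaler [9] conjectured that a quotient $\left[{r\atop i}\right]_q\big/\left[{r\atop j}\right]_q$ has nonnegative coefficients whenever it is a polynomial, and they proved special cases. The case $j=1$ is that of the rational $q$-Catalan numbers. We prove a statement that contains both their conjecture and the positivity of I.2.

**Theorem I.2**

*Let $U$ be a set of $h$ consecutive positive integers. Let $L$ be a nonempty set of positive integers with $\max L<\min U$ and $\max L-\min L<h$. If*
$$
\prod_{u\in U}[u]_q\Big/\prod_{s\in L}[s]_q \tag{I.6}
$$
*is a polynomial, then it is the Hilbert series of a complete intersection. In particular, the Gatzweiler–Krattenthaler conjecture is true.*

The example $U=\{6\}$, $L=\{2,3\}$ shows that the bound on $\max L-\min L$ cannot be relaxed.

The second conjecture concerns arbitrary ratios of factorials. Suppose the positive integers $a_1,\ldots,a_r$ and $b_1,\ldots,b_s$ satisfy Landau's condition
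$$
\sum_i\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor\ \ge\ 0\qquad\text{for all real }x\ge0. \tag{I.7}
$$
Counting cyclotomic factors shows that
$$
D_\ell(q)=\frac{[a_1\ell]_q!\cdots[a_r\ell]_q!}{[b_1\ell]_q!\cdots[b_s\ell]_q!} \tag{I.8}
$$
is a polynomial for every $\ell\ge1$. In 2011 Warnaar and Zudilin [17] conjectured that its coefficients are always nonnegative. They later conjectured that $(1+q)D_\ell(q)$ is even unimodal [18]. Both statements are false.

**Theorem I.3**

*There are tuples satisfying I.7 and $\sum a_i=\sum b_j$ with the following property. For every real polynomial $E(q)$ with $E(1)>0$, the product $E(q)D_\ell(q)$ has a negative coefficient for all sufficiently large $\ell$.*

The primitive tuples with $\sum a_i=\sum b_j$ and $s=r+1$ were classified by Bober [3]. They form three infinite families, for which positivity is known [17], and 52 sporadic cases. The best known sporadic case is the ratio that Chebyshev used to count primes. For this case and two others we again find a ring.

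**Theorem I.4**

*For every $\ell\ge1$, each of the polynomials*
$$
\frac{[30\ell]_q!\,[\ell]_q!}{[15\ell]_q!\,[10\ell]_q!\,[6\ell]_q!},\qquad
\frac{[18\ell]_q!\,[\ell]_q!}{[9\ell]_q!\,[6\ell]_q!\,[4\ell]_q!},\qquad
\frac{[12\ell]_q!\,[\ell]_q!}{[6\ell]_q!\,[4\ell]_q!\,[3\ell]_q!} \tag{I.9}
$$
*is the Hilbert series of a complete intersection, and so has nonnegative coefficients.*

**Remark I.1**

We know of no earlier proof of these four theorems. Their limits are as follows. Theorem I.1 concerns the specialization $t=1/q$ and does not give a second grading. The counterexamples of Theorem I.3 come from a formula whose parameters we prove to exist but do not compute. We do not treat the other 49 sporadic cases.

The paper has four sections, one for each theorem. Section 1 uses a differential equation and a contour integral. Section 2 reduces Theorem I.2 to an inequality for additive semigroups and proves that inequality. Section 3 contains the counterexample and is independent of the rest. Section 4 returns to semigroups and uses the singularities $E_6$, $E_7$ and $E_8$.

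## 1. A natural quotient in the non-coprime case

The work in proving Theorem I.1 lies in showing that our $N$ polynomials have no common zero other than the origin. We first turn the equations $f_1=\cdots=f_N$ into a differential equation.

**Proposition 1.1**

*Let $c\in\mathbb C$, and let $x\in\mathbb C^N$ satisfy $f_1(x)=\cdots=f_N(x)=\alpha$. Let $B(z)$ be obtained from $A(z)^c-\alpha z^M$ by deleting all terms of degree greater than $M$, and let $B_M$ be its coefficient of $z^M$. Then*
$$
B'-c\,\frac{A'}{A}\,B=(M-cN)\,B_M\,z^{M-1}. \tag{1.1}
$$

**Proof**

Put $P_j=B/(1-x_jz)$. For $r\ge0$, the coefficient of $z^{M+r}$ in $P_j$ is $x_j^r\,(f_j(x)-\alpha)=0$. So $P_j$ is a polynomial of degree less than $M$. Comparing coefficients of $z^M$ in $B=(1-x_jz)P_j$ shows that the coefficient of $z^{M-1}$ in $x_jP_j$ is $-B_M$.

The left side of 1.1 equals $B'+c\sum_jx_jP_j$. It is therefore a polynomial of degree less than $M$ whose coefficient of $z^{M-1}$ is $(M-cN)B_M$.

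On the other hand, $B\equiv A^c$ modulo $z^M$, and the left side of 1.1 vanishes when $B$ is replaced by $A^c$. Hence it is divisible by $z^{M-1}$. This proves 1.1.

**Proposition 1.2**

*For all but finitely many $c$, the only solution of*
$$
f_1(x)=\cdots=f_N(x),\qquad g(x)=0 \tag{1.2}
$$
*is $x=0$.*

**Proof**

The equations 1.2 are homogeneous in $x$ and polynomial in $c$. They define a closed subset of $\mathbb P^{N-1}\times\mathbb C$, whose image in $\mathbb C$ is Zariski closed. So if the proposition fails, 1.2 has a nonzero solution for every $c$.

Assume this. Choose $c_\nu\to m/n$ with $c_\nu\ne m/n$, and choose solutions $x^{(\nu)}$ of norm $1$. After passing to a subsequence, $x^{(\nu)}$ converges to a nonzero solution $x$ for $c=m/n$. The associated polynomials $A_\nu,B_\nu$ converge to the polynomials $A,B$ associated with $x$.

For $c=m/n$ the right side of 1.1 is zero. Since $B(0)=1$, we get $B=A^{m/n}$, that is, $B^n=A^m$. As $m$ and $n$ are coprime, the series $C=A^{1/n}$ is a polynomial of degree at most $k$, and $B=C^m$. The coefficient of $z^k$ in $C$ is $g(x)$. Hence
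$$
B_M=g(x)^m=0. \tag{1.3}
$$

Since $x\neq0$, the polynomial $C$ has a root, say of multiplicity $e\ge1$. Draw a small circle around this root, with all other roots of $C$ outside it. For large $\nu$, the polynomials $A_\nu$ and $B_\nu$ have no roots on the circle, and they have respectively $ne$ and $me$ roots inside it. Divide 1.1 by $B_\nu$ and integrate over the circle:
$$
e\,(m-c_\nu n)=k\,(m-c_\nu n)\,(B_\nu)_M\cdot\frac1{2\pi i}\oint\frac{z^{M-1}\,dz}{B_\nu(z)} .
$$
Now cancel $m-c_\nu n$ and let $\nu\to\infty$. The integral stays bounded, while $(B_\nu)_M\to0$ by 1.3. This gives $e=0$, a contradiction.

**Proof of Theorem I.1**

Take $c$ as in Proposition 1.2. Our $N$ polynomials then form a regular sequence. In particular the differences $f_i-f_{i+1}$ are linearly independent, so they span a copy of the reflection representation of $S_N$ in degree $M$.

The Koszul complex is an $S_N$-equivariant resolution of the quotient. It shows that a permutation of cycle type $\rho$ has graded trace
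$$
(1-q^k)\cdot\frac{\prod_i(1-q^{M\rho_i})}{1-q^M}\cdot\frac1{\prod_i(1-q^{\rho_i})}
=\frac{[k]_q}{[M]_q}\,p_\rho\big[[M]_q\big]. \tag{1.4}
$$
Multiplying by $p_\rho[X]/z_\rho$ and summing over $\rho\vdash N$ gives I.4.

Haiman's criterion [11] is the case $d=1$ of the following consequence. Degrees of such regular sequences are also studied in [7].

**Corollary 1.1**

*Let $N\ge2$ and $M,d\ge1$. The ring $\mathbb C[x_1,\ldots,x_N]$ has a regular sequence made of a symmetric form of degree $d$ and a basis of a copy of the reflection representation in degree $M$ if and only if $\gcd(M,N)$ divides $d$.*

**Proof**

Put $k=\gcd(M,N)$. If $k$ divides $d$, replace $g$ by $g^{d/k}$ in Theorem I.1.

Conversely, suppose the sequence exists. As in 1.4, an $N$-cycle has graded trace
$$
\frac{(1-q^d)(1-q^{MN})}{(1-q^M)(1-q^N)}
$$
on the quotient, and this must be a polynomial. The denominator has a double zero at a primitive $k$-th root of unity. Hence $k$ divides $d$.

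**Remark 1.1**

For $c=m/n$ the $f_i$ are Dunkl's polynomials [6]. The description of their zeros by the equation $B^n=A^m$ is known; see [4] and [10]. When $k=1$ this value of $c$ gives the classical quotient. When $k>1$ these zeros form a variety of dimension $k$, so $c=m/n$ is one of the excluded values. The new step is to move $c$ off this value and to adjoin $g$. For $M=N=2$ our sequence is $(1-c)(x_1^2-x_2^2),\ x_1x_2$.

## 2. Semigroups and quotients of $q$-binomial coefficients

This section proves Theorem I.2. A *semigroup* will be a subset of $\{0,1,2,\ldots\}$ that contains $0$ and is closed under addition. We begin with a known criterion, which appears in Billey and Swanson [2]. We include its short proof.

**Proposition 2.1**

*Let $s_1,\ldots,s_h$ and $u_1,\ldots,u_h$ be positive integers such that*
$$
\#\{i:u_i\in\Gamma\}\ \ge\ \#\{i:s_i\in\Gamma\} \tag{2.1}
$$
*for every semigroup $\Gamma$. Then I.5 is the Hilbert series of a complete intersection.*

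**Proof**

Give $y_i$ degree $s_i$. Let $\mathcal E$ be the vector space of tuples $(F_1,\ldots,F_h)$ with $F_i$ homogeneous of degree $u_i$. For a nonempty $I\subseteq\{1,\ldots,h\}$, let $Y_I$ be the set of points whose nonzero coordinates are exactly those indexed by $I$.

Let $\Gamma$ be generated by the $s_i$ with $i\in I$. If $u_j\in\Gamma$, then some monomial of degree $u_j$ vanishes nowhere on $Y_I$. By 2.1, vanishing at a given point of $Y_I$ therefore imposes at least $|I|$ independent linear conditions on $\mathcal E$. It follows that
$$
Z_I=\{(y,F)\in Y_I\times\mathcal E: F(y)=0\}
$$
has dimension at most $\dim\mathcal E$.

Each fiber of $Z_I\to\mathcal E$ is a union of one-dimensional orbits of $\mathbb C^*$. So the image of $Z_I$ has dimension less than $\dim \mathcal E$. A tuple outside these finitely many images vanishes only at the origin.

Polynomiality of I.5 is condition 2.1 for the semigroups with one generator. The next proposition shows that, in the setting of Theorem I.2, these control all the others.

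**Proposition 2.2**

*Let $J$ be a finite nonempty set of positive integers, with least element $a$ and greatest element $b$, and let $\Gamma$ be the semigroup it generates. Let $U$ be a finite set of more than $b-a$ consecutive integers, all greater than $b$. Suppose that for every $d\ge1$ the set $U$ contains at least as many multiples of $d$ as $J$ does. Then*
$$
|\Gamma\cap U|\ \ge\ |J|. \tag{2.2}
$$

**Proof**

Put $T=\Gamma\cap U$ and $|J|=p+1$, and assume that $|T|\le p$. By hypothesis every element of $J$ has a multiple in $T$. In particular $p\ge1$. Fix an integer $c$ with $cb\in U$; necessarily $c\ge2$. Let $u_0=\min U$.

*Case 1: $u_0\le(c+1)a$.*

Let $x\in J$ and choose $e$ with $ex\in U$. If $e\le c$, then $ex\le cx\le cb$, so $cx\in U$. If $e>c$, then $u_0\le(c+1)x\le ex$, so $(c+1)x\in U$. Thus $J$ is the union of
$$
J'=\{x\in J:cx\in U\}\qquad\text{and}\qquad J''=\{x\in J:(c+1)x\in U\}.
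$$
Since $U$ is an interval, every sum of $c$ elements of $J'$ lies in $T$. So does every sum of $c+1$ elements of $J''$. A set of $r\ge 1$ integers has at least $j(r-1)+1$ different sums of $j$ terms, as one sees by raising one term at a time. Hence $2|J'|-1\le p$ and $3|J''|-2\le p$, which gives
$$
p+1\le\frac{p+1}2+\frac{p+2}3 .
$$
This forces $p=1$. So $J=\{a,b\}$, and $T=\{w\}$ for a common multiple $w$ of $a$ and $b$.

Let $d=\gcd(a,b)$. The interval $U$ contains two multiples of $d$, so it contains $w-d$ or $w+d$. By Sylvester's theorem, every multiple of $d$ greater than $\operatorname{lcm}(a,b)-a-b$ lies in $\Gamma$. Both $w-d$ and $w+d$ exceed this bound. So $|T|\ge2$, a contradiction.

*Case 2: $u_0>(c+1)a$.*

Put $\Delta=b-a$ and $\rho=u_0-(c+1)a$. Since $u_0\le cb$, we have
$$
0<\rho\le c\Delta-a. \tag{2.3}
$$
Write the elements of $\Gamma\cap[a,b]$ as $a+\beta_i$, where $0=\beta_0<\beta_1<\cdots<\beta_r=\Delta$. Then $r\ge p$. Since $\Gamma$ is stable under adding $a$, consecutive $\beta_i$ differ by at most $a$. Let
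$$
P=\{\beta_0,\ldots,\beta_r\}+\Delta\mathbb Z .
$$
This set is a union of $r$ residue classes modulo $\Delta$. For every $j\ge1$,
$$
\pi\in P\cap[0,j\Delta]\quad\Longrightarrow\quad ja+\pi\in\Gamma. \tag{2.4}
$$
Indeed $\pi=l\Delta+\beta_i$ for some $i$ and some $0\le l\le j-1$, and then $ja+\pi=(j-1-l)a+lb+(a+\beta_i)$.

We have $[u_0,u_0+\Delta]\cap\mathbb Z\subseteq U$, and $\rho+\Delta\le(c+1)\Delta$ by 2.3. So 2.4 shows that $T$ contains $(c+1)a+\big(P\cap[\rho,\rho+\Delta]\big)$. This set has $r+1$ elements if $\rho\in P$, and $r$ elements otherwise. As $|T|\le p\le r$, we conclude that $r=p$, that $\rho\notin P$, and that
$$
T=(c+1)a+\big(P\cap[\rho,\rho+\Delta]\big). \tag{2.5}
$$

We claim that $P=\eta\mathbb Z$ for some $\eta\ge1$. Call $\beta\in\{\beta_0,\ldots,\beta_p\}$ *good* if
$$
ca+\pi\in\Gamma\qquad\text{for all }\pi\in P\cap[\rho-\beta,\ \rho+\Delta-\beta]. \tag{2.6}
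$$
Suppose $\beta$ is good, and take $\pi$ as in 2.6. Adding $a+\beta$ to $ca+\pi$ gives an element of $T$, so $\pi+\beta\in P$ by 2.5. These $\pi$ represent all the residue classes in $P$. Hence $P+\beta\subseteq P$, and counting classes gives $P+\beta=P$.

The set $P$ contains $0$ and has no element strictly between $0$ and $\beta_1$. So if $\beta_1$ is good, the claim holds with $\eta=\beta_1$. Likewise $P$ has no element strictly between $\beta_{p-1}-\Delta$ and $0$. So if $\beta_{p-1}$ is good, the claim holds with $\eta=\Delta-\beta_{p-1}$. Since $\rho\notin P$, there are three possibilities.

1. *$\rho>\Delta$.* Then $\rho-\beta_{p-1}>0$, and $\rho+\Delta-\beta_{p-1}\le\rho+a\le c\Delta$ by 2.3. By 2.4, $\beta_{p-1}$ is good.

2. *$\beta_1<\rho<\Delta$.* Then $\rho-\beta_1>0$ and $\rho+\Delta-\beta_1<2\Delta\le c\Delta$. By 2.4, $\beta_1$ is good.

3. *$0<\rho<\beta_1$.* By 2.5, the largest element of $T$ is $(c+1)a+\Delta$. Since $T$ contains a multiple of $a$ greater than $(c+1)a$, we get $a\le\Delta$. Since $T$ contains $cb$, we get $c\Delta\le a+\Delta$. Together these give $c=2$ and $\Delta=a$. It follows that every element of $P$ that is at least $a$ lies in $\Gamma$. If $\pi\in P$ and $\pi\ge\rho-\beta_1$, then $\pi>-a$, so $2a+\pi$ is such an element. Thus $\beta_1$ is good.

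This proves the claim, and it shows that $\Delta=p\eta$.

Since $cb\in T$, formula 2.5 gives $c\Delta-a\in P$. So $\eta$ divides $a$, and hence divides every element of $J$. By hypothesis, $U$ then contains at least $p+1$ multiples of $\eta$. The first $p+1$ of them are greater than $(c+1)a$ and less than
$$
u_0+(p+1)\eta\ \le\ cb+\Delta+a\ =\ (c+1)b .
$$
By 2.4 they all lie in $\Gamma$. So $|T|\ge p+1$, a contradiction. This completes the proof.

**Proof of Theorem I.2**

The hypothesis gives $|L|\le h$. Let $u_1,\ldots,u_h$ be the elements of $U$. Let $s_1,\ldots,s_h$ be the elements of $L$, followed by $h-|L|$ ones. Then I.5 equals I.6, and it suffices to verify 2.1.

If $1\in\Gamma$, both sides of 2.1 equal $h$. Otherwise the right side is $|J|$, where $J=L\cap\Gamma$, and we may assume that $J$ is nonempty. For $d\ge2$, the multiplicity of the $d$-th cyclotomic polynomial in I.6 is the number of multiples of $d$ in $U$ minus the number in $L$. This multiplicity is nonnegative, and also $|J|\le |U|$. So Proposition 2.2 applies to $J$ and gives 2.1.

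Now suppose that $\left[{r\atop i}\right]_q\big/\left[{r\atop j}\right]_q$ is a polynomial. By symmetry we may assume $i,j\le r/2$. Comparing degrees gives $j\le i$, and the case $j=i$ is trivial. For $j<i$ the quotient is I.6 with
$$
L=\{j+1,\ldots,i\},\qquad U=\{r-i+1,\ldots,r-j\}.
$$
These sets satisfy our hypotheses, so the conjecture of [9] follows.

**Remark 2.1**

The polynomial I.2 is symmetric in $M$ and $N$. For $M\ge N\ge3$ it is I.6 with $U=\{M+1,\ldots,M+N-1\}$ and $L=\{2,\ldots,N\}\setminus\{k\}$.

## 3. Factorial ratios with negative coefficients

We turn to Theorem I.3. If a nonzero polynomial $F$ has nonnegative coefficients, then
$$
\frac{d^2}{d\tau^2}\log F(e^\tau)\ \ge\ 0\qquad\text{for all real }\tau, \tag{3.1}
$$
because this derivative is the variance of a probability distribution. We shall construct factorial ratios that violate 3.1.

For $s>0$ set
$$
\psi(s)=1-\Big(\frac{s/2}{\sinh(s/2)}\Big)^2=1-s^2\sum_{j\ge1}je^{-js},
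\qquad\quad
\Psi(a)=\int_0^a\psi(s)\,ds. \tag{3.2}
$$
The function $\psi$ is continuous, takes values in $[0,1]$, and is $O(s^2)$. In particular $\Psi(a)=O(a^3)$.

**Proposition 3.1**

*Suppose that the tuples $(a_i)$ and $(b_j)$ satisfy I.7, and that for some $\xi>0$*
$$
\sum_i\Psi(a_i\xi)-\sum_j\Psi(b_j\xi)<0. \tag{3.3}
$$
*Let $E$ be a real polynomial with $E(1)>0$. Then $E(q)D_\ell(q)$ has a negative coefficient for all large $\ell$.*

**Proof**

Direct differentiation gives
$$
\tau^2\frac{d^2}{d\tau^2}\log\,[s]_{e^\tau}=\psi(s\tau)-\psi(\tau).
$$
Sum over $s\le a\ell$, multiply by $\tau$, and evaluate at $\tau=\xi/\ell$. We obtain
$$
\tau^3\frac{d^2}{d\tau^2}\log\,[a\ell]_{e^\tau}!=\tau\sum_{s=1}^{a\ell}\psi(s\tau)-a\xi\,\psi(\tau).
$$
The first term on the right is a Riemann sum, and the second tends to $0$. So the right side tends to $\Psi(a\xi)$ as $\ell\to\infty$.

The second derivative of $\log E(e^\tau)$ is bounded near $\tau=0$. Hence, for $F=ED_\ell$, the value of $\tau^3\frac{d^2}{d\tau^2}\log F(e^\tau)$ at $\tau=\xi/\ell$ tends to the left side of 3.3. So 3.1 fails for large $\ell$.

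Let $\mu$ be the Möbius function, and define
$$
\kappa(r)=\sum_{j\ge1}\frac{\mu(j)}j\,\psi\Big(\frac rj\Big)\qquad(r>0). \tag{3.4}
$$
The series converges uniformly on bounded sets. Thus $\kappa$ is continuous, and $\kappa(r)=O(r^2)$.

We need the following theorem of Landau [13, Lemma 15.1]. *Let $\phi\ge0$ be continuous on $[1,\infty)$, and suppose that $\int_1^\infty\phi(r)r^{-w-1}dr$ has a finite abscissa of convergence $\sigma$. Then the integral is holomorphic for $\operatorname{Re}w>\sigma$, and it has no holomorphic continuation to the point $w=\sigma$.*

**Proposition 3.2**

*The function $\kappa$ takes a negative value.*

**Proof**

For $\operatorname{Re}w<0$, termwise integration in 3.2 gives
$$
\int_0^\infty(1-\psi(s))\,s^{-w-1}ds=\Gamma(2-w)\,\zeta(1-w).
$$
Here $\Gamma$ is Euler's function. Splitting the integral at $s=1$, we may write the left side as
$$
-\frac1w-\int_0^1\psi(s)\,s^{-w-1}ds+\int_1^\infty(1-\psi(s))\,s^{-w-1}ds .
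$$
This expression is meromorphic for $\operatorname{Re}w<2$. In the strip $0<\operatorname{Re}w<2$ it equals $-\int_0^\infty\psi(s)s^{-w-1}ds$. In the same strip, absolute convergence allows us to integrate 3.4 term by term. The result is
$$
\int_0^\infty\kappa(r)\,r^{-w-1}dr=-\,\frac{\Gamma(2-w)\,\zeta(1-w)}{\zeta(1+w)}. \tag{3.5}
$$

Let $K(w)$ denote the right side of 3.5, and put $H(w)=\int_1^\infty\kappa(r)r^{-w-1}dr$. The difference $K-H$ is the integral over $(0,1)$, which is holomorphic for $\operatorname{Re}w<2$.

The function $K$ has no pole on the real interval $(-1,0]$. Indeed, $\zeta$ has no zero on $(0,1)$, and at $w=0$ the poles of the two zeta factors cancel.

Now suppose that $\kappa\ge0$. The abscissa of convergence of $H$ is at most $0$, and by Landau's theorem it cannot lie in $(-1,0]$. So $H$ is holomorphic for $\operatorname{Re}w>-1$. Therefore $K$ is holomorphic in the strip $-1<\operatorname{Re}w<0$.

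But $\zeta$ has a zero $\rho$ with $0<\operatorname{Re}\rho<1$. At $w=\rho-1$ the numerator of $K$ is $\Gamma(3-\rho)\zeta(2-\rho)$, which is nonzero because $\operatorname{Re}(2-\rho)>1$. So $K$ has a pole in that strip, a contradiction.

**Proof of Theorem I.3**

By Proposition 3.2 there are rational numbers $0<\alpha<\beta$ with $\int_\alpha^\beta\kappa(r)\,dr<0$. For a positive integer $R$ define
$$
\phi_R(x)=\sum_{j=1}^R\mu(j)\Big(\Big\lfloor\frac{\beta x}j\Big\rfloor-\Big\lfloor\frac{\alpha x}j\Big\rfloor\Big)+2R^2\Big\lfloor\frac{\beta x}R\Big\rfloor. \tag{3.6}
$$

We first show that $\phi_R(x)\ge0$ for $x\ge0$. Recall that $\sum_{j\ge1}\mu(j)\lfloor y/j\rfloor$ equals $1$ for $y\ge1$ and $0$ for $0\le y<1$. If $\beta x<R$, the terms with $j>R$ vanish anyway. So in that range $\phi_R(x)$ is $1$ when $\alpha x<1\le\beta x$, and $0$ otherwise. If $\beta x\ge R$, the sum in 3.6 is at least $-R\beta x$. The last term is at least $R\beta x$, because $\lfloor y\rfloor\ge y/2$ for $y\ge1$.

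Next, replace each function $\lfloor ax\rfloor$ in 3.6 by the number $\Psi(a)$. This gives
$$
\Lambda_R=\int_\alpha^\beta\ \sum_{j=1}^R\frac{\mu(j)}j\,\psi\Big(\frac rj\Big)dr+2R^2\,\Psi\Big(\frac\beta R\Big).
$$
The last term is $O(1/R)$, so $\Lambda_R$ tends to $\int_\alpha^\beta\kappa(r)\,dr$. Fix $R$ with $\Lambda_R<0$.

Choose a positive integer $Q$ such that $Q\alpha/j$ and $Q\beta/j$ are integers for all $j\le R$. Put $\gamma=\phi_R(Q)$, a nonnegative integer. Collecting positive and negative terms, with repetitions, we may write
$$
\phi_R(Qx)-\gamma\lfloor x\rfloor=\sum_i\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor \tag{3.7}
$$
with positive integers $a_i$ and $b_j$.

Setting $x=1$ shows that $\sum a_i=\sum b_j$. So the function 3.7 has period $1$. On $[0,1)$ it equals $\phi_R(Qx)$, which is nonnegative. Hence I.7 holds.

Finally, for $\xi=1/Q$ the left side of 3.3 is $\Lambda_R-\gamma\Psi(1/Q)$, which is negative. Proposition 3.1 completes the proof.

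**Remark 3.1**

The choice $E=1$ refutes the conjecture of [17]. The choice $E=1+q$ refutes that of [18], since a unimodal sequence that begins and ends with $1$ has no negative term.

Truncated Möbius sums with a correction term go back to Chebyshev's method; see Diamond and Erdős [5]. The function $\kappa$ is of the kind introduced by Riesz [15]. Our contribution is to connect these devices with positivity through 3.1.

## 4. Chebyshev's ratio and the singularities $E_6$, $E_7$, $E_8$

It remains to prove Theorem I.4. For a semigroup $\Gamma$, let $\nu(x)$ be the number of elements of $\Gamma$ in $[1,x]$. For nonnegative integers $x$ and $y$,
$$
\nu(x)+\nu(y)\le\nu(x+y). \tag{4.1}
$$
To see this, let $\gamma$ be the largest element of $\Gamma\cap[0,x]$. Adding $\gamma$ maps $\Gamma\cap[1,y]$ injectively into $\Gamma\cap(x,x+y]$.

We attach to the three ratios in I.9 the following data.

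| | $d$ | $(b_1,b_2,b_3)$ | $(G_1,G_2,G_3)$ | $(\lambda_1,\lambda_2,\lambda_3)$ |
|---|---|---|---|---|
| $E_8$ | $30$ | $(15,10,6)$ | $(u^2,\ v^3,\ w^5)$ | $(\frac12,\frac13,\frac15)$ |
| $E_7$ | $18$ | $(9,6,4)$ | $(u^2,\ v^3,\ vw^3)$ | $(\frac12,\frac29,\frac13)$ |
| $E_6$ | $12$ | $(6,4,3)$ | $(u^2,\ v^3,\ w^4)$ | $(\frac12,\frac13,\frac14)$ |

If $u,v,w$ have weights $b_1,b_2,b_3$, then each monomial $G_i$ has weight $d$. The exponent vectors of $G_1,G_2,G_3$ are linearly independent. Their combination with coefficients $\lambda_i$ is the exponent vector of $uvw$, and
$$
\lambda_1+\lambda_2+\lambda_3=1+\frac1d. \tag{4.2}
$$

The next argument is modeled on the Wronskian proof of the Mason–Stothers theorem (for the theorem, see [16]). We differentiate with respect to parameters rather than the variable.

**Proposition 4.1**

*In each of the three cases, for every semigroup $\Gamma$ and every $\ell\ge1$,*
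$$
\nu(b_1\ell)+\nu(b_2\ell)+\nu(b_3\ell)\ \le\ \nu(d\ell)+\nu(\ell). \tag{4.3}
$$

**Proof**

Consider triples of polynomials $u(z),v(z),w(z)$ with constant term $1$, with all exponents in $\Gamma$, and with degrees at most $b_1\ell,b_2\ell,b_3\ell$. They form an affine space whose dimension is the left side of 4.3. The identity
$$
G_1+G_2=2G_3 \tag{4.4}
$$
amounts to $\nu(d\ell)$ polynomial equations on this space, and it has the solution $u=v=w=1$. Let $Y$ be an irreducible component of the solution set. By Krull's theorem, $Y$ has codimension at most $\nu(d\ell)$. So it suffices to prove that $\dim Y\le\nu(\ell)$.

Let $\mathbb K$ be an algebraic closure of the function field of $Y$. From now on $u,v,w\in\mathbb K[z]$ denote the generic point of $Y$. The $\mathbb C$-linear derivations of $\mathbb K$ form a $\mathbb K$-vector space of dimension $\dim Y$. We let them act on polynomials through the coefficients.

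Write $G_i=\prod_\xi(1-\xi z)^{e_i(\xi)}$, where $\xi$ runs over the reciprocals of the distinct roots of $uvw$. Call $\xi$ *special* if $e_1(\xi)=e_2(\xi)=e_3(\xi)$, and let $r$ be the number of special $\xi$. At a special $\xi$ with common exponent $e$, the product $uvw$ vanishes to order $e+e/d$, by 4.2. So $e$ is a positive multiple of $d$. As $\deg G_1\le d\ell$, we get $r\le\ell$.

For a derivation $\partial$, put
$$
L_i=\frac{\partial G_i}{G_i}=-\sum_\xi e_i(\xi)\,\frac{z\,\partial\xi}{1-\xi z}. \tag{4.5}
$$
Each $L_i$ has only simple poles, is bounded at infinity, and vanishes at $z=0$. Applying $\partial$ to 4.4 gives $G_1(L_1-L_3)+G_2(L_2-L_3)=0$. We may therefore define
$$
W(\partial)=uvw\,\frac{L_3-L_2}{G_1}=uvw\,\frac{L_1-L_3}{G_2}=uvw\,\frac{L_1-L_2}{2G_3}. \tag{4.6}
$$
The map $W$ is $\mathbb K$-linear. Power series with exponents in $\Gamma$ form a ring, and those with constant term $1$ are invertible in it. So the Taylor series of $L_i$ and of $W(\partial)$ have all their exponents in $\Gamma\setminus\{0\}$.

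*The image of $W$.* Fix $\xi$ and let $e=\min_ie_i(\xi)$. The order of $uvw$ at $z=1/\xi$ is $\sum_i\lambda_ie_i(\xi)$. This is a positive integer, and it is at least $e+e/d$. Hence it is at least $e+1$.

Use the expression in 4.6 whose denominator has order $e$ at $1/\xi$. It shows that $W(\partial)$ has no pole there. If $\xi$ is special, the differences $L_i-L_j$ have no pole at $1/\xi$ either, so $W(\partial)$ vanishes there.

Now use the expression in 4.6 whose denominator has the largest degree, say $\delta\le d\ell$. By 4.2 we have $\deg(uvw)\le\delta+\delta/d$. Thus $W(\partial)$ is a polynomial of degree at most $\ell$ that vanishes at $r$ nonzero points.

If $W(\partial)\neq0$, its order at $z=0$ therefore lies in $\Gamma\cap[1,\ell-r]$. A finite dimensional space of power series has a basis whose elements have distinct orders. So the image of $W$ has dimension at most $\nu(\ell-r)$.

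*The kernel of $W$.* If $W(\partial)=0$, then $L_1=L_2=L_3$. Comparing poles in 4.5 shows that $\partial\xi=0$ for every $\xi$ that is not special. So $L_1$ is a polynomial of degree at most $r$ divided by $\prod_{\xi\ \text{special}}(1-\xi z)$. If $L_1\neq0$, its order at $z=0$ lies in $\Gamma\cap[1,r]$.

If instead $L_1=0$, then all three $L_i$ vanish. By independence of the exponent vectors, $\partial$ kills $u$, $v$ and $w$. Their coefficients generate the function field of $Y$, so $\partial=0$. Thus $\partial\mapsto L_1$ is injective on the kernel of $W$, and this kernel has dimension at most $\nu(r)$.

Adding the two bounds and using 4.1, we find
$$
\dim Y\le\nu(\ell-r)+\nu(r)\le\nu(\ell).
$$
This proves 4.3.

**Proof of Theorem I.4**

Let the $u_i$ list the integers $1,\ldots,d\ell$, followed by $1,\ldots,\ell$. Let the $s_i$ list the integers $1,\ldots,b_j\ell$ for $j=1,2,3$. The two lists have the same length, because $b_1+b_2+b_3=d+1$. For these lists, I.5 is the corresponding ratio in I.9, and condition 2.1 is the inequality 4.3. The theorem now follows from Proposition 2.1.
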